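# On the Efficiency Threshold of Linear Optical Quantum Computation with Imperfect Single Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how good single-photon sources and detectors must be for scalable quantum computation with passive linear optics and feed-forward. Let $\eta$ be the product of the source and detector efficiencies. Varnava, Browne and Rudolph showed that $\eta>2/3$ suffices for identical photons, and left open whether this can be improved. We show that the threshold is exactly $1/2$. We also determine how it depends on distinguishability. If a photon occupies the dominant internal mode with probability $\lambda$, then $\eta(1+\lambda)>1$ suffices for universal computation with polylogarithmic overhead, without any filtering. In the standard orthogonal-bad-bits model this condition is sharp: when it fails, no encoding yields even one pair of logical qubits that violates the CHSH inequality. For identical photons with $\eta<1/2$, we further show that polynomial resources give only polylogarithmically many Bell pairs, even at inverse-polynomial fidelity.

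## I. Introduction

Single photons, beam splitters, photon counters and classical feed-forward are enough for universal quantum computation [1]. Real sources sometimes emit nothing, real detectors miss photons, and photons from different sources are not quite identical. The *efficiency threshold problem* asks how large these imperfections can be before scalable computation becomes impossible, when the remaining components are ideal.

The standard benchmark is due to Varnava, Browne and Rudolph [2]. Computation is possible if the source and detector efficiencies satisfy $\eta_S\eta_D>2/3$. In their model, photons in the wrong internal mode are absorbed by a filter and count as lost. So if $\eta$ is the overall efficiency before filtering and $\lambda$ is the weight of the wanted mode, their condition is $\eta\lambda>2/3$. They note that a better way of producing small entangled states might lower the threshold. The value $1/2$ was later reached using sources of entangled pairs [3], [4]. To our knowledge, $2/3$ has remained the best threshold for single photons.

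We replace this condition by
$$\eta\lambda>1-\eta. \tag{1}$$
In words, *a source need only be more likely to deliver a good photon than to deliver nothing.* We also prove that no weaker condition on $\eta$ and $\lambda$ suffices.

### A. General Observations

- *Entangling photons need not cost efficiency.*

A heralding circuit usually leaves its output more lossy than its input, and this is the origin of the value $2/3$. The extra loss can be made arbitrarily small at the price of a constant factor in the success probability.

- *Distinguishable photons need not count against the source.*

Interference and post-selection remove them while almost preserving the odds of a good photon against the vacuum. For example, $\eta=0.7$ and $\lambda=0.5$ satisfy (1), although only 35% of the pulses give a detected photon in the right mode.

### B. Outline

Section II works through a small example. Section III defines the model. Section IV states and proves the threshold, using three lemmas proved in the Appendices. Section V bounds the entanglement available below the threshold. Section VI discusses the scope of the results, and Section VII concludes and reviews related work.

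## II. Heralding with Lossy Photons

Consider six identical photons, each present with probability $\eta$. A beam splitter of reflectivity $\tau$ taps each mode. The tapped light is interfered and counted. A suitable pattern of three counts leaves the other modes in a three-qubit GHZ state. Appendix B shows that each output photon is then present independently with probability
$$\eta'=\frac{\eta(1-\tau)}{1-\eta\tau}. \tag{2}$$
For $\eta=0.6$ the values are as follows.

| $\tau$ | Output efficiency $\eta'$ | Probability of the pattern |
|---|---|---|
| 0.50 | 0.429 | $2.3\times10^{-3}$ |
| 0.25 | 0.529 | $5.2\times10^{-4}$ |
| 0.10 | 0.574 | $4.5\times10^{-5}$ |

Loss-tolerant codes need $\eta'>1/2$. Balanced taps give $\eta'=\eta/(2-\eta)$, which is the value found in [2], and so require $\eta>2/3$. Weak taps give $\eta'\to\eta$.

Two questions follow. Can distinguishability also be removed without paying in efficiency? Can some other circuit do better still? We show that the answers are yes and no.

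## III. Model

### Sources

On each use, independently, a source emits one photon with probability $\eta_S$ and the vacuum otherwise. The photon has an internal state, which we call its *label*. Distinct labels are orthogonal.

The label is $j$ with probability $\lambda_j$, where
$$\lambda:=\lambda_1>\lambda_2\ge\lambda_3\ge\dots\ge0 .$$
With the remaining probability $\gamma=1-\sum_j\lambda_j$ it is a *fresh* label, shared with no other photon. We call label 1 *dominant*.

Identical photons have $\lambda=1$. Any mixed internal state with a simple largest eigenvalue is covered by $\gamma=0$. The case $\lambda_2=0$ is the orthogonal-bad-bits model [5].

### Optics and detection

A *machine* performs a finite sequence of operations of three kinds:

1. It adds a vacuum mode, or a mode fed by a source.
2. It applies a beam splitter or a phase shifter.
3. It counts the photons in a mode, which removes that mode.

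A classical computer chooses each operation from the record of earlier counts. The optics and the detectors ignore labels. A detector registers each photon independently with probability $\eta_D$. We write $\eta=\eta_S\eta_D$ and assume $\eta>0$.

### Loss

Let $\mathcal L_\eta$ be the channel that sends every mode through a beam splitter of transmissivity $\eta$ and discards the reflected part. It commutes with all passive optics. A *dual-rail qubit* is one photon in two modes. On such qubits, $\mathcal L_\eta$ erases each one independently with probability $1-\eta$.

The following fact is known [2], [6].

**Lemma III.1.** *Replacing the efficiencies $(\eta_S,\eta_D)$ by $(\eta,1)$ leaves the distribution of the record unchanged. In the new machine, the state conditioned on any record has the form $\mathcal L_\eta(\sigma)$. Here $\sigma$ is a state with at most $N$ photons, where $N$ is the number of sources used.*

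**Proof.** We claim that, for every record, the unnormalized state of the new machine is $\mathcal L_{\eta_D}$ applied to that of the old one. Adding a mode preserves this relation. Passive optics preserves it because it commutes with loss. Counting preserves it because an inefficient detector is $\mathcal L_{\eta_D}$ followed by a perfect one.

Taking traces gives the first assertion. Applying the claim to a machine with efficiencies $(1,\eta)$ gives the second. $\square$

From now on detectors are perfect and sources have efficiency $\eta$. Thus a "state" is the physical state as the real detectors would see it. Define
$$\eta_*=\frac{\eta\lambda}{\eta\lambda+1-\eta}.$$
The conditions (1), $\eta(1+\lambda)>1$ and $\eta_*>1/2$ are equivalent.

## IV. Results

A *location* of a qubit circuit is a preparation of $|0\rangle$, a gate $H$, $S$, $T$ or CNOT, an idle step, or a $Z$ measurement.

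**Theorem IV.1.** *Fix sources and detectors with $\eta(1+\lambda)>1$. A machine can sample the output of any circuit with $s$ locations to within total variation distance $\varepsilon$, using $s\cdot\mathrm{polylog}(s/\varepsilon)$ optical operations. Each photon takes part in a number of operations bounded independently of $s$ and $\varepsilon$.*

For the converse we need a test that does not depend on how qubits are encoded. In a *Bell experiment*, a machine prepares a state, possibly with post-selection, and divides its modes between two parties. Each party gets the record and a private input bit. Each then runs its own machine and outputs $\pm1$, with no communication or further post-selection.

Let $E_{uv}$ be the mean product of the outputs on inputs $u,v$. The CHSH value is $E_{00}+E_{01}+E_{10}-E_{11}$. Any computer that can prepare arbitrary states of two logical qubits in separate modes, and accurately measure each in either of two bases, achieves a value above 2.

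**Theorem IV.2.**

1. *If $\eta(1+\lambda)>1$, Bell experiments achieve CHSH values arbitrarily close to $2\sqrt2$.*
2. *If $\lambda_2=0$ and $\eta(1+\lambda)\le1$, every Bell experiment has CHSH value at most 2.*
3. *If $\eta\le1/2$, the same bound holds for every label distribution.*

In particular, the threshold for identical photons is exactly $\eta_S\eta_D=1/2$.

### A. Three Primitives

The first primitive removes distinguishability.

**Lemma IV.3.** *There is a constant $C$, depending only on the label distribution, with the following property. For every $0<\eta_1<\eta_*$ and $K\ge2$, a fixed circuit with $K$ sources accepts with positive probability. On acceptance its output mode holds one photon with probability $\eta_1$ and is otherwise empty. That photon is non-dominant with probability at most $C/K$.*

The second prepares an arbitrary state under independent loss.

**Lemma IV.4.** *Let $0<\eta_2<\eta_1<1$, and let $\psi$ be a pure state of finitely many dual-rail qubits. A fixed circuit, fed with identical photons of efficiency $\eta_1$, accepts with positive probability and then outputs exactly $\mathcal L_{\eta_2}(\psi)$.*

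The third measures encoded qubits despite loss.

**Lemma IV.5.** *Let $\eta_2>1/2$ and $0<\delta<1$. There are two encodings of a qubit into finitely many dual-rail qubits with the following properties under $\mathcal L_{\eta_2}$.*

1. *In the first, a machine can measure logical $X$ or logical $Z$, as it chooses, with failure probability at most $\delta$.*
2. *In the second, logical Pauli operators are products of single-qubit Pauli operators. A machine can perform a measurement on two encoded qubits that is a mixture of the exact Bell measurement, with weight $1-\delta$, and another measurement.*

The three lemmas are proved in Appendices A, B and C.

### B. Obtaining Universal Computation

We use the accuracy threshold theorem in the following form [7]. There is a constant $p_0>0$ such that every circuit with $s$ locations can be efficiently compiled into one with $s\cdot\mathrm{polylog}(s/\varepsilon)$ locations and classical feed-forward. Its decoded output is within $\varepsilon$ of the ideal output whenever each location is faulty independently with probability at most $p_0$. The faulty locations may act arbitrarily and jointly on their qubits and on a common environment.

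**Proof of Theorem IV.1.** Fix $1/2<\eta_2<\eta_1<\eta_*$ and $\delta=p_0/16$. Use the second encoding of Lemma IV.5.

*Steps and blocks.* Implement each $T$ gate in the usual way: prepare $T|+\rangle$, apply a CNOT, measure, and conditionally apply $S$. Every location of the compiled circuit then consists of at most four *steps*. Each step uses one encoded state, called its *block*.

- A preparation uses the encoding of $|0\rangle$ or $T|+\rangle$.
- A Clifford gate $U$ on one or two qubits, including the identity, is teleported [8]. Its block encodes one Bell pair per input, with $U$ applied to the second halves. We Bell-measure each input with the corresponding first half and apply the logical Pauli correction.
- A $Z$ measurement is a Bell measurement of the input with an encoded $|0\rangle$, of which we keep the value of $ZZ$.

Pauli corrections are passive optics and commute with loss. Only finitely many types of block occur.

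*Preparing a block.* By Lemma IV.4, each type can be prepared from at most $R$ identical sources of efficiency $\eta_1$, with acceptance probability at least $a>0$. Feed these circuits with outputs of Lemma IV.3, choosing $K$ so that $RC/K\le\delta a$.

The joint input is a mixture in which the ideal input has weight at least $1-\delta a$. The ideal part contributes at least $(1-\delta)a$ to the acceptance probability. The rest contributes at most $\delta a$. So an accepted block is a mixture in which $\mathcal L_{\eta_2}(\psi)$ has weight at least $1-\delta$.

The whole preparation is a fixed circuit with positive acceptance probability. Run a constant number of copies and keep the first one accepted. Choose this number so that all copies reject with probability at most $\delta$. The block can then be written as
$$(1-2\delta)\,\mathcal L_{\eta_2}(\psi)+2\delta\,\rho'$$
for some state $\rho'$. Different blocks are independent. Call a block *ideal* when the first term occurs.

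*Faults.* Give each Bell measurement an independent coin that fails with probability $\delta$. When both measured qubits come from ideal blocks, this coin selects the term of the mixture in Lemma IV.5. Call a step *faulty* if its block is not ideal or one of its coins fails. Steps are faulty independently, each with probability at most $4\delta$.

A step that is not faulty acts exactly as intended on inputs that come from ideal blocks. An input from a non-ideal block may instead lie outside the code space, or contain other labels. There are two cases.

- In a gate step, these modes are measured jointly with half of a perfect logical Bell pair. Move the Pauli correction in front of $U$. The measurement and the correction then define a channel from the incoming modes to one qubit, and $U$ acts on that qubit.
- In a measurement step, the reported bit is the result of a channel from the incoming modes to one qubit, followed by an exact $Z$ measurement.

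In both cases we assign the channel to the faulty step that produced the non-ideal block. The machine therefore executes the compiled circuit with arbitrary operations at the faulty locations only. Each location is faulty independently with probability at most $16\delta=p_0$, so the threshold theorem applies.

Each step takes a bounded number of operations. Every photon is removed during the step that creates it or during the next step on its qubit. This gives the resource bounds. $\square$

### C. Sharpness of the Threshold

**Proof of Theorem IV.2.**

*Part 1.* Take a two-qubit state for which measurements of $X$ and $Z$ give the value $2\sqrt2$. Encode both qubits with the first encoding of Lemma IV.5, and prepare the result as a block. The CHSH value is $2\sqrt2-O(\delta)$, and $\delta$ is arbitrary.

*Part 3.* Condition on the preparation record. We have $\mathcal L_\eta=\mathcal L_{1/2}\circ\mathcal L_{2\eta}$. By Lemma III.1, the second party's modes $B$ are therefore one output of a set of balanced beam splitters with vacuum in their other inputs. The other output $\tilde B$ has the same joint state with the first party as $B$ has.

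Apply the second party's measurement for input 0 to $B$, and the one for input 1 to $\tilde B$. This gives outcomes $\beta_0,\beta_1$ whose joint distribution does not depend on the first party's input. If $\alpha_u$ is the first party's outcome on input $u$, the CHSH value is
$$\mathbb E[\alpha_0(\beta_0+\beta_1)]+\mathbb E[\alpha_1(\beta_0-\beta_1)]\le \mathbb E\big[\,|\beta_0+\beta_1|+|\beta_0-\beta_1|\,\big]=2 .$$
This argument allows arbitrary local measurements.

*Part 2.* Refine the preparation record in two ways. Record which sources emitted a fresh label, and which labels each detector absorbed. Neither refinement changes the statistics of the experiment.

A source that did not emit a fresh label emits a dominant photon with probability $\eta_*$. Different labels evolve separately. By the proof of Lemma III.1, the state given the refined record is a tensor product of

- a state $\mathcal L_{\eta_*}(\sigma)$ of the dominant label, and
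- a single-photon state for each fresh label that remains.

Each party's later measurement commutes with the number of photons of any given fresh label that it holds. We may thus measure which party holds each fresh photon and add this to the record. The resulting record is independent of the input bits.

Given this record, every fresh photon is a local ancilla. Each party is therefore performing a local measurement on $\mathcal L_{\eta_*}(\sigma)$. Since $\eta_*\le1/2$, the argument of Part 3 gives the bound 2. Averaging over records completes the proof. $\square$

## V. Entanglement Below the Threshold

Theorem IV.2 excludes accurate logical qubits. One might still hope to hold a large register with small fidelity and compensate by repetition. The next result limits this possibility.

**Theorem V.1.** *Let the photons be identical, let $\eta<1/2$, and put $x=\eta/(1-\eta)$. Consider the state of a machine that has used at most $N\ge1$ sources, conditioned on any record. Divide its modes into two parts, the second of which has $M$ modes. Apply to each part an arbitrary quantum channel with a $d$-dimensional output. Then the overlap $F=\langle\Phi|\rho|\Phi\rangle$ of the output $\rho$ with a maximally entangled state $\Phi$ satisfies*
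$$F\le3x^{t},\qquad t=\left\lfloor\frac{\log d}{\log\big(4N(M+1)/x^2\big)}\right\rfloor .$$

Suppose that $\eta$ is fixed and that $N$, $M$ and $1/F$ are polynomial in $s$. Then $t=O(\log s)$, so the number $\log_2d$ of Bell pairs is $O(\log^2s)$.

The proof, in Appendix D, bounds $F$ by the value at $0$ of a generating function $f$. Monogamy of entanglement forces the first $t$ Taylor coefficients of $f$ at $-x$ to be small. The point $-x$ lies inside the unit disc exactly when $\eta<1/2$, and the maximum principle then carries the bound from $-x$ to $0$.

## VI. Discussion

### A. Other Imperfections

Every step uses a bounded number of components. Suppose each component also fails independently with probability $\delta_0$, for instance by a dark count, an extra photon or a loss in a switch. The fault probability of a location then grows by $O(\delta_0)$. After halving $\delta$ in the proof, Theorem IV.1 therefore holds for all sufficiently small $\delta_0>0$. The tolerated value depends on the source and detector parameters but not on the size of the computation.

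### B. Size of the Constants

We prepare each block by one round of post-selection. This keeps the proof short, but it makes the constants very large near the threshold. The result locates the threshold and is not a practical architecture.

### C. Limits of the Converse

Theorems IV.2 and V.1 rule out entangled logical qubits, as no-cloning bounds on loss thresholds do. They do not show that a machine below the threshold can be simulated classically.

The threshold is also determined exactly only when $\lambda_2=0$, which includes identical photons. For other label distributions we have shown that it lies between $1/2$ and $1/(1+\lambda)$.

## VII. Conclusions & Related Work

We have shown that single photons, passive optics and feed-forward give scalable quantum computation whenever $\eta(1+\lambda)>1$. No weaker condition on these two parameters guarantees even one entangled pair of accurate logical qubits. For identical photons this lowers the threshold of [2] from $2/3$ to its optimal value $1/2$.

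Tolerance of 50% loss in an already prepared cluster state goes back to [9]. The papers [3], [4] reach that value from entangled-pair sources. Hilaire et al. [10] showed that logical Bell measurements with linear optics can tolerate 50% loss. Lemma IV.5 is a version of their result, which we prove for completeness using the parity code [11] and the arm structure of all-photonic repeaters [12].

The GHZ circuit of Appendix B is the known ring construction [13], [14] with unbalanced taps. Weak photon subtraction is used in [15] to raise success probabilities. The recent papers [16], [17] study the effective efficiency of heralded generators and their resilience to loss. Photon distillation was introduced in [5] and developed in [18]–[20]. The point of Lemma IV.3 is that it works for every $\lambda>0$ and its output efficiency approaches $\eta_*$, which matches the converse. The use of teleportation to turn leakage into ordinary faults is standard [21].

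The preservation of loss under linear optics is due to Berry and Lvovsky [6]. The link between symmetric extensions and Bell inequalities is from [22]. Strong converses for the quantum capacity of antidegradable channels, general finite-dimensional channels and the pure-loss channel were recently proved in [23]–[25]. The idea of combining monogamy with polynomial approximation comes from that line of work. Theorem V.1 applies it where the number of Bell pairs may be only polylogarithmic in the number of modes. The weights $(-x)^k$ in its proof are a bosonic analogue of those in Friedgut's spectral bound for intersecting families [26].

## Appendix A: Proof of Lemma IV.3

Send $K$ sources through an interferometer whose first output is the uniform superposition of the inputs. Tap that output with a beam splitter of reflectivity $\tau\in(0,1)$. Accept if the other $K-1$ outputs are empty and the tap holds exactly $K-1$ photons. The transmitted mode is the output. It holds one photon if all sources fired, and none if exactly $K-1$ fired.

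Suppose $k$ given sources fire and their labels have multiplicities $k_\ell$. All $k$ photons leave through the first output with probability $K^{-k}\prod_\ell k_\ell!$. Define $g_r$ by
$$\sum_{r\ge0}g_rz^r=e^{\gamma z}\prod_{j\ge2}(1-\lambda_jz)^{-1},$$
and put
$$w_r=g_r\lambda^{-r},\qquad S_k=\sum_{r\le k}w_r,\qquad C=\sum_{r\ge0}rw_r .$$
Since $\lambda_2<\lambda$, the series has radius of convergence greater than $1/\lambda$. Hence $C<\infty$. Also $S_k\ge w_0=1$.

Now average over the labels. The factors $k_\ell!$ cancel the corresponding factorials in the multinomial distribution. So the probability that exactly $r$ of the $k$ photons are non-dominant, and that all $k$ leave through the first output, is
$$\frac{k!}{K^k}\,\lambda^{k-r}g_r=\frac{k!\,\lambda^k}{K^k}\,w_r .$$
The tap reflects each photon independently. Therefore
$$
\begin{aligned}
\Pr[\text{accept, photon}]&=\eta^K\,\frac{K!\,\lambda^K}{K^K}\,S_K\cdot K\tau^{K-1}(1-\tau),\\
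\Pr[\text{accept, vacuum}]&=K\eta^{K-1}(1-\eta)\,\frac{(K-1)!\,\lambda^{K-1}}{K^{K-1}}\,S_{K-1}\cdot\tau^{K-1}.
\end{aligned}
$$
Since $S_K\ge S_{K-1}$, an accepted output holds a photon with probability at least
$$\frac{\eta\lambda(1-\tau)}{\eta\lambda(1-\tau)+1-\eta}.$$
This tends to $\eta_*$ as $\tau\to0$. Choose $\tau$ so that it exceeds $\eta_1$, and attenuate the output to make the probability exactly $\eta_1$.

The transmitted photon carries the label of a uniformly chosen one of the $K$ photons. It is therefore non-dominant with probability
$$\frac1{KS_K}\sum_{r\le K}rw_r\le\frac CK. \qquad\square$$

## Appendix B: Proof of Lemma IV.4

### A. GHZ states

Choose $\tau\in(0,1)$ with $\eta_2=\eta_1(1-\tau)/(1-\eta_1\tau)$, and put $\theta=\eta_1\tau$.

Loss with transmissivity $\eta_1$, followed by a tap of reflectivity $\tau$, splits a mode into kept, tapped and lost parts. Their amplitudes are
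$$\sqrt{\eta_1(1-\tau)},\qquad\sqrt\theta,\qquad\sqrt{1-\eta_1}.$$
A tap of reflectivity $\theta$, followed by loss with transmissivity $\eta_2$ on the kept mode, gives the same amplitudes. We may thus analyze perfect photons with taps $\theta$, and apply $\mathcal L_{\eta_2}$ to the result.

Interfere six photons in pairs on balanced beam splitters. Write $u_i,v_i$, $i\in\mathbb Z/3$, for the creation operators of the outputs. The state is $P|\mathrm{vac}\rangle$, where
$$P=\prod_i\frac{u_i^2-v_i^2}{2}.$$

Tap all six modes, and call the tapped modes $\tilde u_i,\tilde v_i$. Count photons in the six orthonormal modes $(\tilde u_i\pm\tilde v_{i+1})/\sqrt2$. Accept if each minus mode has one photon and each plus mode has none. The remaining unnormalized state is given by the polynomial
$$\Big(\frac{\theta(1-\theta)}2\Big)^{3/2}\prod_i\big(\partial_{u_i}-\partial_{v_{i+1}}\big)P .$$

Expand the product. A term that uses derivatives of both kinds contains $\partial_{u_i}\partial_{v_i}$ for some $i$, and this annihilates $P$. The two other terms give $u_1u_2u_3+v_1v_2v_3$.

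So the circuit accepts with probability $\theta^3(1-\theta)^3/4$ and outputs $\mathcal L_{\eta_2}(\mathrm{GHZ})$. This also proves (2).

### B. General states

Single-qubit unitaries are passive optics and commute with loss.

To *fuse* two qubits, mix their corresponding rails on balanced beam splitters and count all four outputs. Accept if each of the two output pairs of rails holds one photon. If either qubit was erased, the fusion rejects. Otherwise symmetric states bunch and the singlet does not, so acceptance projects onto the singlet. With a preliminary single-qubit unitary, it projects onto any chosen maximally entangled state.

Erasures of the other qubits are independent of this. An accepted fusion thus turns $\mathcal L_{\eta_2}(\varphi)$ into $\mathcal L_{\eta_2}(\varphi')$, where $\varphi'$ is the normalized projection of $\varphi$. Up to nonzero scalars we obtain three operations:

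1. Projecting two qubits of a GHZ state onto $|00\rangle+|11\rangle$ prepares $|+\rangle$.
2. Projecting a data qubit and one GHZ qubit onto the same state maps $|z\rangle$ to $|zz\rangle$.
3. Applying operation 2 to two data qubits, and projecting one copy of each onto $\sum_{z,z'}(-1)^{zz'}|zz'\rangle$, performs a controlled-$Z$ gate.

Together with single-qubit unitaries, these prepare every pure state in finitely many operations. $\square$

## Appendix C: Proof of Lemma IV.5

### A. Measuring $X$ or $Z$

Take $r$ groups of $m$ qubits and encode
$$|\pm\rangle\longmapsto\Big(\frac{|0^m\rangle\pm|1^m\rangle}{\sqrt2}\Big)^{\otimes r}.$$
The operator $X^{\otimes m}$ on any one group acts as logical $X$. A product of one $Z$ from every group acts as logical $Z$.

Measuring all photons in the $X$ basis therefore succeeds if some group is complete. Measuring them in the $Z$ basis succeeds if no group is empty. With $r=\lceil m\eta_2^{-m}\rceil$, the probability that either condition fails is at most
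$$\delta_m=(1-\eta_2^m)^r+r(1-\eta_2)^m\le e^{-m}+2m\Big(\frac{1-\eta_2}{\eta_2}\Big)^m .$$
This tends to 0 because $\eta_2>1/2$, which proves Part 1. Call a qubit encoded in this way a *link*.

### B. The Bell measurement

Take $L$ arms. Each consists of a link and one bare dual-rail qubit, called its *leaf*. Encode
$$|z\rangle\longmapsto\bigotimes_{j=1}^L\frac1{\sqrt2}\sum_{y\in\{0,1\}}|y\rangle_{\mathrm{link}\,j}\,|y\oplus z\rangle_{\mathrm{leaf}\,j}.$$
On any one arm, $Z_{\rm link}Z_{\rm leaf}$ acts as logical $Z$. A product that contains exactly one of $X_{\rm link}$ and $X_{\rm leaf}$ from every arm acts as logical $X$.

Given two encoded qubits, fuse their $j$-th leaves for every $j$. Let $J$ be the set of accepted fusions. For $j\in J$ the two leaves have been projected onto $XX=ZZ=-1$. Measure both $j$-th links in the $Z$ basis if $j\in J$, and in the $X$ basis otherwise. Call the outcomes $\mu_j,\mu_j'\in\{\pm1\}$.

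Declare success if $J\ne\emptyset$ and all link measurements succeed. In that case take $j_0=\min J$ and report
$$ZZ=-\mu_{j_0}\mu'_{j_0},\qquad XX=(-1)^{|J|}\prod_{j\notin J}\mu_j\mu_j' .$$
On failure report a fixed answer.

A successful record fixes the values of two physical Pauli operators that act as logical $ZZ$ and $XX$. An encoded Bell state is an eigenvector of both, so a successful report on it is always correct.

Next we bound the failure probability. The two states of an arm, for $z=0$ and $z=1$, are orthogonal. Tracing out the last arm of each encoded qubit thus dephases both logical qubits in the $Z$ basis. Given their values, the other leaves are independent and maximally mixed. Hence the first $L-1$ fusions accept independently, each with probability $\eta_2^2/4$. The failure probability is at most
$$(1-\eta_2^2/4)^{L-1}+2L\delta_m .$$
Choose $L$ and then $m$ to make this at most $\delta$.

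Finally, consider the positive operator on the two logical qubits that describes a successful report of the Bell state $\beta$. It has expectation zero on the other three Bell states, and at least $1-\delta$ on $\beta$. So it is a multiple of $|\beta\rangle\langle\beta|$ with coefficient at least $1-\delta$. The complete measurement therefore has elements
$$(1-\delta)|\beta\rangle\langle\beta|+\delta E'_\beta,$$
where the $E'_\beta$ are positive and sum to the identity. $\square$

## Appendix D: Proof of Theorem V.1

We may assume $F>0$ and $t\ge1$.

### A. A generating function

Let $B$ be the second part, with annihilation operators $b_1,\dots,b_M$. By Lemma III.1, $B$ is the output of $\mathcal L_\eta$ on at most $N$ photons. Let $E$ be the reflected modes, with operators $e_i$, and put
$$a_i=\sqrt\eta\,b_i+\sqrt{1-\eta}\,e_i,\qquad c_i=\sqrt{1-\eta}\,b_i-\sqrt\eta\,e_i .$$
The modes $c_i$ are the vacuum inputs of the beam splitters.

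Apply the channel on the first part, and call its $d$-dimensional output $R$. Let $\Psi$ purify the state of $RBE$. It has at most $N$ photons in $BE$, and it is annihilated by $\mathcal N=\sum_ic_i^\dagger c_i$.

Let $W$ be a Stinespring isometry for the second channel on the states of $B$ with at most $N$ photons. Extend it by zero on their orthogonal complement. Call the channel output $B'$, and let $\Phi_{RB'}$ be the projector onto $\Phi$. Define
$$Q=W^\dagger\Phi_{RB'}W,\qquad \xi=Q^{1/2}\Psi,\qquad\varphi=Q\Psi .$$
Then $0\le Q\le I$ and $\|\varphi\|^2\le\|\xi\|^2=F$. The vector $\varphi$ has at most $N$ photons in each of $B$ and $E$.

Let $P_k$ project onto $\mathcal N=k$, and set
$$f(z)=\frac1F\sum_{k=0}^{2N}\|P_k\varphi\|^2z^k=\frac1F\langle\varphi,z^{\mathcal N}\varphi\rangle .$$
Then $|f|\le1$ on the closed unit disc. Moreover $F=\langle\Psi,P_0\varphi\rangle\le\|P_0\varphi\|$, so
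$$F\le f(0). \tag{3}$$

### B. Monogamy at the point $-x$

**Lemma D.1.** *For bounded operators $O_B$ on $B$ and $O_E$ on $E$,*
$$\big|\langle\varphi,\;O_EO_B\,(-x)^{\mathcal N}\varphi\rangle\big|\le\|O_B\|\,\|O_E\|\,F/d .$$

**Proof.** Add vacuum modes $h_1,\dots,h_M$. Let $\Gamma$ be a passive unitary that fixes each $a_i^\dagger$ and sends $c_i^\dagger$ to $-xc_i^\dagger+\sqrt{1-x^2}\,h_i^\dagger$. Then $\langle0_h|\Gamma|0_h\rangle=(-x)^{\mathcal N}$.

We have $b_i=\sqrt\eta\,a_i+\sqrt{1-\eta}\,c_i$. So the overlap of the mode $\tilde b_i=\Gamma b_i\Gamma^\dagger$ with $b_i$ is
$$\eta-x(1-\eta)=0 .$$
It is also orthogonal to $b_j$ for $j\ne i$. The modes $\tilde b_i$ thus form a tensor factor $\tilde B$ separate from $B$, and $\tilde Q=\Gamma Q\Gamma^\dagger$ is a copy of $Q$ acting on $R\tilde B$.

The operator $O_E$ commutes with $Q$, and $O_B$ commutes with $\tilde Q$. The inner product in the lemma therefore equals
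$$\big\langle\,\xi\otimes0_h,\;O_E\,Q^{1/2}\tilde Q^{1/2}\,O_B\,\Gamma\,(\xi\otimes0_h)\big\rangle .$$
Let $\tilde W$ be the copy of $W$ on $\tilde B$, with output $\tilde B'$. Since $W$ and $\tilde W$ are contractions acting on different factors,
$$\|Q^{1/2}\tilde Q^{1/2}\|=\|\tilde W^\dagger\,\Phi_{RB'}\Phi_{R\tilde B'}\,W\|\le\|\Phi_{RB'}\Phi_{R\tilde B'}\|=\frac1d .$$
The lemma follows from $\|\xi\|^2=F$. $\square$

### C. Derivatives at $-x$

We have
$$\mathcal N=(1-\eta)\sum_ib_i^\dagger b_i+\eta\sum_ie_i^\dagger e_i-\sqrt{\eta(1-\eta)}\sum_i\big(b_i^\dagger e_i+b_ie_i^\dagger\big).$$
The subspace with at most $2N$ photons in $BE$ contains $\varphi$ and is invariant under $\mathcal N$. On this subspace we may compress each operator on $B$, and each on $E$, to at most $2N$ photons. This writes $\mathcal N$ as a sum of products $O_EO_B$ with
$$\sum\|O_B\|\,\|O_E\|\le2N+\tfrac12\cdot2M\cdot2N=2N(M+1)=:\Lambda .$$

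It follows that $\mathcal N(\mathcal N-1)\cdots(\mathcal N-j+1)$ is also such a sum, with total at most
$$\Lambda(\Lambda+1)\cdots(\Lambda+j-1)\le j!\,\Lambda^j .$$
Applying Lemma D.1 to each term gives
$$\frac{|f^{(j)}(-x)|}{j!}\le\frac1d\Big(\frac\Lambda x\Big)^j\qquad(j\ge0). \tag{4}$$

### D. From $-x$ to $0$

Let $p$ be the Taylor polynomial of $f$ at $-x$ of degree $t-1$. The definition of $t$ gives $(2\Lambda/x^2)^t\le d$. By (4), for $|z|\le1$,
$$|p(z)|\le\frac1d\sum_{j<t}\Big(\frac{2\Lambda}x\Big)^j\le\frac1d\Big(\frac{2\Lambda}x\Big)^t\le x^t .$$

The function $f-p$ is bounded by 2 on the unit disc and vanishes to order at least $t$ at $-x$. Divide it by $\big((z+x)/(1+xz)\big)^t$, which has modulus 1 on the unit circle. The maximum principle gives $|f(0)-p(0)|\le2x^t$. With (3), we conclude that
$$F\le f(0)\le3x^t. \qquad\square$$
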